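\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\pr}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of uniqueness for piecewise homogeneous anisotropic elasticity in the time domain, without curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\^arstea, Nakamura and Oksanen proved that a local Dirichlet-to-Neumann or Neumann-to-Dirichlet map of the elastic wave equation, known for a finite time, determines a piecewise homogeneous density and elastic tensor along a chain of subdomains with curved interfaces. We give a short, self-contained proof which needs no curvature and applies to arbitrary Lipschitz interfaces. The new step is a matrix argument showing that the dynamic impedance of a single half-space determines the density and all 21 elastic moduli.
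\end{abstract}

{\bf Keywords.} Inverse boundary value problem; anisotropic elasticity; surface impedance.\\

{\bf MSC(2020):} 35R30, 35L53, 74B05

\section{Introduction}

The inverse boundary value problem of elastodynamics asks whether the displacements and tractions observed on part of the surface of a body determine its density and its elastic tensor. For fully anisotropic bodies a natural class in which to ask this question is that of piecewise homogeneous media.

In the static case, uniqueness in this class was proved by C\^arstea, Honda and Nakamura \cite{CHN}, provided that the interfaces have curved portions. De Hoop, Nakamura and Zhai \cite{HNZ} treated the time domain problem for long observation times. They also allowed flat interfaces, for transversely isotropic or orthorhombic media with known axes. C\^arstea, Nakamura and Oksanen \cite{CNO} then obtained the result which concerns us here: each subdomain in a chain with curved interfaces is determined after a finite time, which is shorter for the subdomains that come earlier in the chain.

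The proof in \cite{CNO} alternates two steps. Boundary determination is taken from \cite{HNZ}. It computes the principal symbol of a semiclassical Dirichlet-to-Neumann map, relates this symbol to the fundamental solution, and uses curvature and analytic continuation to recover the fundamental solution in all directions. Interior determination constructs the boundary map of the body with one subdomain removed. It has different proofs for Dirichlet and for Neumann data, and the latter involves a mixed boundary value problem. More recently Ilmavirta, Salo, Schl\"uter and Windisch \cite{ISSW} proved boundary determination for smooth coefficients without curvature, by microlocal analysis and algebraic geometry. Their theorem covers generic pairs of media, so it does not replace the first step.

We simplify both steps. For the first, we dilate space and time about one point of an interface. This yields the impedance of a half-space, which solves a $3\times3$ Riccati equation. Because an infinitesimal rotation has no strain, one entry of this equation gives a formula for the density, and the same entry forces uniqueness of the elastic tensor (Lemma \ref{algebra}). No symbol calculus, fundamental solution or curvature is involved. For the second step we never remove a subdomain. We only carry along the chain the statement that the two media respond identically to sources in a small open set, and one argument then serves both boundary maps. Besides Korn's inequality and the solvability of the forward problem, the analytic results used are Rademacher's theorem and Holmgren's theorem for constant coefficients.

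Lemma \ref{algebra} appears to be new. The other ingredients have precedents. The Riccati equation and its variational derivation are known in surface wave theory \cite{Bi,FM,MS}. The combination of unique continuation and reciprocity in Section \ref{inner} is that of \cite[Lemma 3.1]{CNO}, which draws on \cite{KOP}; global Holmgren theorems with travel times are in \cite{ET}. Enlarging the body across the measurement set is a standard device, see \cite{AV}. Boundary determination at almost every point of a Lipschitz boundary goes back to \cite{Br} for the conductivity equation. Formula \eqref{layer} is the half-space version of the single layer identity used in \cite{CHN,CNO}, following \cite{I}.

The remainder of this section fixes notation and states the results. Section \ref{boundary} treats boundary determination, Section \ref{inner} treats interior determination, and Section \ref{proofs} combines them.

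\subsection{Preliminaries}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $\Gamma=\pr\Omega$, and let $\Sigma\subset\Gamma$ be nonempty and relatively open. A \emph{medium} is a pair $(\rho,\cc)$ of bounded measurable real coefficients such that, for some $\lambda>0$ and all symmetric matrices $\epsilon$,
\begin{equation}
\rho\ge\lambda,\qquad C_{ijkl}=C_{jikl}=C_{klij},\qquad \epsilon:(\cc:\epsilon)\ge\lambda\,\epsilon:\epsilon .
\end{equation}
Here $(\cc:\epsilon)_{ij}=\sum_{k,l}C_{ijkl}\epsilon_{kl}$ and $\epsilon:\epsilon'=\sum_{i,j}\epsilon_{ij}\epsilon'_{ij}$. The medium is \emph{homogeneous} on a set if $\rho$ and $\cc$ are constant there. We write $e(u)$ for the symmetric gradient of a displacement $u$, and
\[
L_\cc u=\operatorname{div}(\cc:e(u)),\qquad P_{\rho,\cc}u=\rho\,\pr_t^2u-L_\cc u .
\]
The dot product is bilinear, ${}^T$ is the transpose and ${}^*$ the conjugate transpose.

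For a homogeneous medium the acoustic matrix $Q(\eta)$, $\eta\in\R^3$, is defined by $Q(\eta)a=(\cc:(a\otimes\eta))\eta$. It is positive definite for $\eta\neq0$. The slowness surface $\mathcal S=\{\eta:\det(Q(\eta)-\rho I)=0\}$ is compact, symmetric about the origin, and meets every ray from the origin. Therefore
\begin{equation}\label{norm}
|y|_{\rho,\cc}=\max_{\eta\in\mathcal S}\eta\cdot y
\end{equation}
is a norm. In an isotropic medium it is $|y|$ divided by the shear wave speed.

\subsection{The forward problem and local boundary data}

Sources, boundary data and waves will be smooth in $t\in\R$ and zero for $t\le0$. Let $X$ be a finite union of bounded Lipschitz domains, carrying a medium, and let $V$ be $H^1_0(X)$ or $H^1(X)$. Korn's inequality $\|u\|_{H^1}\le c(\|u\|_{L^2}+\|e(u)\|_{L^2})$ holds on each of these domains, and hence on $X$. By the standard theory \cite[Chapter III]{DL}, applied also to time derivatives, for each $F\in C^\infty(\R;V')$ there is a solution $u=u_F\in C^\infty(\R;V)$ of
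\begin{equation}\label{weak}
a_X(u,\phi):=\int_X\rho\,\pr_t^2u\cdot\phi+e(\phi):(\cc:e(u))\dd x=\langle F,\phi\rangle,\qquad\phi\in V,
\end{equation}
and it is unique on every time interval $(-\infty,T)$. For $F\in C_c^\infty((0,\infty)\times X)$ the energy identity gives
\begin{equation}\label{energy}
\|\pr_tu(t)\|_{L^2}+\|e(u)(t)\|_{L^2}\le c\int_0^t\|F(t')\|_{L^2}\dd t',
\end{equation}
where $c$ depends only on $\lambda$.

If $P_{\rho,\cc}u=0$ in $\Omega$, its traction $\pr_\cc u\in H^{-1/2}(\Gamma)$ is defined by $\langle\pr_\cc u,\phi|_\Gamma\rangle=a_\Omega(u,\phi)$, $\phi\in H^1(\Omega)$. The local Dirichlet-to-Neumann (DN) and Neumann-to-Dirichlet (ND) maps are
\[
\Lambda^{T,\Sigma}_{\rho,\cc}:u|_\Gamma\mapsto\pr_\cc u|_{(0,T)\times\Sigma},\qquad
\Phi^{T,\Sigma}_{\rho,\cc}:\pr_\cc u\mapsto u|_{(0,T)\times\Sigma}.
\]
In each case the input, with values in $H^{1/2}(\Gamma)$ or $H^{-1/2}(\Gamma)$ respectively, is supported in a compact subset of $\Sigma$. All these inputs are among those allowed in \cite{CNO}.

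We compare two media $(\rho^{(I)},\cc^{(I)})$, $I=1,2$. Given both on $X$, put $w_F=u^{(1)}_F-u^{(2)}_F$. For an open set $U\subset X$, let $\HH(U,T)$ denote the statement
\[
w_F=0\ \text{ in }(-\infty,T)\times U\quad\text{for every }F\in C_c^\infty((0,\infty)\times U).
\]

\subsection{Main results}

Put $D_0=\R^3\setminus\overline\Omega$. A \emph{chain} consists of connected open sets $D_1,\dots,D_N\subset\Omega$ and nonempty surfaces $\Sigma_1\subset\Sigma$ and $\Sigma_2,\dots,\Sigma_N\subset\Omega$ with the following property. Near each point of $\Sigma_i$, in suitable Cartesian coordinates, $\Sigma_i$ is the graph of a Lipschitz function, $D_i$ is the set above the graph, and $D_{i-1}$ is the set below it.

Suppose that both media are homogeneous on each $D_i$, $i\geq1$. For $x,y\in D_i$ let $d_i(x,y)$ be the infimum of the lengths of polygonal paths from $x$ to $y$ in $D_i$, measured in the norm \eqref{norm} of the first medium. Nearby points $x,y$ on one side of a Lipschitz graph can be joined on that side by a path of length $O(|x-y|)$. Hence $d_i$ extends continuously to points of $\Sigma_i$ and $\Sigma_{i+1}$. The travel time from $\Sigma_1$ to $\Sigma_k$ along the chain is the finite number
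\[
\ell_k=\inf\Big\{\sum_{i=1}^{k-1}d_i(p_i,p_{i+1}):p_i\in\Sigma_i\Big\},\qquad\ell_1=0 .
\]

\begin{thm}\label{main}
Let two media be homogeneous on each member of a chain $D_1,\dots,D_N$. Let $1\le k\le N$ and $T>2\ell_k$. If
\begin{equation}\label{data}
\Lambda^{T,\Sigma}_{\rho^{(1)},\cc^{(1)}}=\Lambda^{T,\Sigma}_{\rho^{(2)},\cc^{(2)}}
\quad\text{or}\quad
\Phi^{T,\Sigma}_{\rho^{(1)},\cc^{(1)}}=\Phi^{T,\Sigma}_{\rho^{(2)},\cc^{(2)}},
\end{equation}
then $\rho^{(1)}=\rho^{(2)}$ and $\cc^{(1)}=\cc^{(2)}$ on $D_i$ for $i=1,\dots,k$.
\end{thm}

\begin{remark}
This contains \cite[Theorem 1.2]{CNO}, with any times $T_1<\dots<T_N$ such that $T_k>2\ell_k$. In that theorem $D_{i-1}$ and $D_i$ are disjoint open sets with Lipschitz boundary, and $\Sigma_i$ is an open subset of $\pr D_i$ contained in $\pr D_{i-1}$. By invariance of domain $\Sigma_i$ is open in $\pr D_{i-1}$ as well. So the two boundaries coincide near each point of $\Sigma_i$, and the two sets occupy its two sides, as our definition requires. The further hypotheses of \cite{CNO}, on the curvature of the interfaces and on their edges, are not needed.
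\end{remark}

The second result of \cite{CNO}, in which the partition is unknown, also holds without curvature.

\begin{thm}\label{unknown}
For $I=1,2$, let the medium $(\rho^{(I)},\cc^{(I)})$ be homogeneous on each of finitely many open sets $D^{(I)}_\alpha\subset\Omega$ whose closures cover $\overline\Omega$. Let $\mathcal R\subset\Omega$ be a connected open set such that $\Sigma\subset\pr\mathcal R$ and all the sets $D^{(I)}_\alpha\cap\mathcal R$ are subanalytic. Then there is $T<\infty$ for which \eqref{data} implies that the media agree almost everywhere in $\mathcal R$.
\end{thm}

\section{Boundary determination}\label{boundary}

The aim of this section is to pass from one side of an interface to the other.

\begin{prop}\label{boundary-prop}
Let $B\subset X$ be a ball centered on a Lipschitz graph, and let $U$ be the part of $B$ below the graph. Suppose that the two media are homogeneous and equal on $U$, and that each is homogeneous on $B\setminus\overline U$. If $\HH(U,T)$ holds for some $T>0$, then they are equal on $B\setminus\overline U$.
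\end{prop}

We first study a homogeneous medium in the half-space $\{x\cdot n>0\}$, where $|n|=1$. Define real matrices by
\begin{gather*}
R(\eta)a=(\cc:(a\otimes\eta))n,\qquad A=R(n)=Q(n),\\
G(\eta)=A^{-1}R(\eta),\qquad S(\eta)=Q(\eta)-R(\eta)^TA^{-1}R(\eta).
\end{gather*}
Since $\cc$ annihilates antisymmetric matrices, $R(\eta)\zeta=R(\zeta)\eta$ and $Q(\eta)n=R(\eta)^T\eta$. Consequently
\begin{equation}\label{sym}
G(\eta)\zeta=G(\zeta)\eta,\qquad G(n)=I,\qquad G(\eta)n=\eta,\qquad S(\eta)n=0 .
\end{equation}

Let $\xi\perp n$ and $\tau>0$, and evaluate $Q,R,G,S$ at $\xi$. For $p,q\in\C^3$ and $\epsilon=p\otimes n+\ii q\otimes\xi$ put
\[
W(p,q)=\bar\epsilon:(\cc:\epsilon)+\rho\tau^2|q|^2=p^*Ap+2\re(\ii p^*Rq)+q^*(Q+\rho\tau^2I)q .
\]
This Hermitian form is positive definite, because $W=0$ forces $q=0$ and then $p=0$. The \emph{impedance} is the positive definite Hermitian matrix $Z=Z(\xi,\tau)$ given by
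\begin{equation}\label{impedance}
a^*Za=\min\Big\{\int_0^\infty W(v',v)\dd s:\ v\in H^1((0,\infty);\C^3),\ v(0)=a\Big\}.
\end{equation}
The minimizer is the unique $v\in H^1$ with $v(0)=a$ for which $e^{\ii\xi\cdot x}v(x\cdot n)$ is annihilated by $\rho\tau^2-L_\cc$. It follows from \eqref{impedance} that $Z$ is continuous in $(\xi,\tau)$, homogeneous of degree one, and nondecreasing in $\tau$. In particular the limit $Z(\xi,0)=\lim_{\tau\downarrow0}Z(\xi,\tau)$ exists.

\begin{lem}[see \cite{FM,MS}]
For $\xi\perp n$ and $\tau\ge0$,
\begin{equation}\label{riccati}
ZA^{-1}Z+\ii(ZG-G^TZ)=S+\rho\tau^2I .
\end{equation}
\end{lem}

\begin{proof}
We may assume $\tau>0$. Let $v$ be the minimizer in \eqref{impedance}, which is smooth, and put $p=v'(0)$. The first variation and an integration by parts give $Ap+\ii Ra=-Za$. Translates of $v$ are again minimizers, so $\int_s^\infty W(v',v)=v(s)^*Zv(s)$. Differentiation at $s=0$ yields
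\[
0=W(p,a)+2\re(p^*Za)=-p^*Ap+a^*(Q+\rho\tau^2I)a .
\]
Since $p=-A^{-1}(Z+\ii R)a$ and $a$ is arbitrary, $(Z+\ii R)^*A^{-1}(Z+\ii R)=Q+\rho\tau^2I$. Expanding this gives \eqref{riccati}.
\end{proof}

\begin{lem}\label{algebra}
Two homogeneous media with the same impedance $Z(\xi,1)$ for all $\xi\perp n$ are equal.
\end{lem}

\begin{proof}
By homogeneity, the two media have the same $Z(\xi,\tau)$ for all $\tau\ge0$.

\emph{Step 1: a sign.} Let $0\ne\xi\perp n$, $Z=Z(\xi,0)$ and $z=Zn$. Applying \eqref{riccati} to $n$ and using \eqref{sym}, we obtain
\[
ZA^{-1}z+\ii Z\xi-\ii G^Tz=0 .
\]
If $z=0$, this gives $Z\xi=0$, and then $\xi\cdot S\xi=0$ by \eqref{riccati}. That is impossible: $\xi\cdot S\xi=\epsilon:(\cc:\epsilon)$ for $\epsilon=\xi\otimes\xi-(G\xi)\otimes n$, and the symmetric part of $\epsilon$ is nonzero because $\xi\cdot\epsilon\xi=|\xi|^4$. So $z\neq0$. Multiplying the last display by $n^T$, we find
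\begin{equation}\label{sign}
-2\im(\xi\cdot z)=z^*A^{-1}z>0 .
\end{equation}

\emph{Step 2: the density.} Let $M=Z(0,1)$. By \eqref{riccati}, $MA^{-1}M=\rho I$. Thus $M=(\rho A)^{1/2}$ is real, symmetric and positive definite, and \eqref{sign} gives
\[
\rho=\frac{-2\im(\xi\cdot z)}{|M^{-1}z|^2},\qquad A=\frac{M^2}{\rho}.
\]
The two media therefore have the same $\rho$ and $A$.

\emph{Step 3: the matrix $G$.} Put $K(\eta)=G^{(1)}(\eta)-G^{(2)}(\eta)$ for $\eta\in\R^3$. This is linear in $\eta$, and \eqref{sym} gives $K(\eta)\zeta=K(\zeta)\eta$ and $K(n)=0$. Subtracting the two Riccati equations, we get
\begin{equation}\label{difference}
\ii\big(Z(\xi,\tau)K(\xi)-K(\xi)^TZ(\xi,\tau)\big)=S^{(1)}(\xi)-S^{(2)}(\xi).
\end{equation}
Divide by $\tau$ and let $\tau\to\infty$. Since $Z(\xi,\tau)/\tau=Z(\xi/\tau,1)\to M$, the matrix $MK(\xi)$ is symmetric. Hence the real trilinear form $\theta\cdot MK(\eta)\zeta$ is symmetric in all three of its arguments.

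Suppose that $K\not\equiv0$. Then the cubic $\zeta\cdot MK(\zeta)\zeta$ is not identically zero, so it has a maximum $\mu>0$ on the ellipsoid $\zeta\cdot M\zeta=1$. At a maximum point the Lagrange condition reads $K(\zeta)\zeta=\mu\zeta$. Write $\zeta=\xi+sn$ with $\xi\perp n$. Then $K(\zeta)=K(\xi)$, so $\xi\ne0$. Apply \eqref{difference}, with this $\xi$ and $\tau=0$, to the vector $n$. As $K(\xi)n=0$ and $S^{(I)}(\xi)n=0$, we obtain $K(\xi)^Tz=0$, where $z=Z(\xi,0)n$. Therefore
\[
0=(K(\xi)\zeta)\cdot z=\mu\big(\xi\cdot z+s\,n\cdot Z(\xi,0)n\big).
\]
The last term is real, so $\im(\xi\cdot z)=0$. This contradicts \eqref{sign}. Hence $K\equiv0$.

\emph{Step 4: the elastic tensor.} The media now share $A$ and $R$, and by \eqref{difference} they share $Q(\xi)$ for $\xi\perp n$. Since
\[
Q(\xi+sn)=Q(\xi)+s\big(R(\xi)+R(\xi)^T\big)+s^2A,
\]
they share $Q(\eta)$ for all $\eta\in\R^3$. Thus $c=\cc^{(1)}-\cc^{(2)}$ satisfies $c_{ijkl}=-c_{ilkj}$, as well as $c_{ijkl}=c_{jikl}$. Using these two rules alternately,
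\[
c_{ijkl}=-c_{ilkj}=-c_{likj}=c_{ljki}=c_{jlki}=-c_{jikl}=-c_{ijkl},
\]
and so $c=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boundary-prop}]
By Rademacher's theorem the graph has a tangent plane at some point of $B$. Take this point as the origin, let $n$ be the unit normal there pointing out of $U$, and write $x=x'+sn$ with $x'\perp n$. As $\varepsilon\to0$ the sets $\varepsilon^{-1}X$ exhaust $\R^3$, and each compact subset of $\{s<0\}$ eventually lies in $\varepsilon^{-1}U$. The coefficients $\rho^{(I)}(\varepsilon x)$, $\cc^{(I)}(\varepsilon x)$ converge boundedly and almost everywhere to a medium $(\rho^{(I)}_\infty,\cc^{(I)}_\infty)$. This medium has the values from $U$ in $\{s<0\}$ and the values from $B\setminus\overline U$ in $\{s>0\}$.

Fix $f\in C_c^\infty(\{s<0\})$, and $\chi\in C_c^\infty(0,\infty)$ with $\int e^{-t}\chi(t)\dd t=1$. For small $\varepsilon$ the source $F(t,x)=\varepsilon^{-2}\chi(t/\varepsilon)f(x/\varepsilon)$ is supported in $(0,\infty)\times U$. The function $u^{(I)}_\varepsilon(t,x)=u^{(I)}_F(\varepsilon t,\varepsilon x)$ solves \eqref{weak} on $\varepsilon^{-1}X$, with the dilated coefficients and the source $\chi f$. By \eqref{energy},
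\[
\|\pr_tu^{(I)}_\varepsilon(t)\|_{L^2}+\|e(u^{(I)}_\varepsilon)(t)\|_{L^2}\le c,\qquad\|u^{(I)}_\varepsilon(t)\|_{L^2}\le ct,
\]
uniformly in $\varepsilon$. So $v^{(I)}_\varepsilon=\int_0^\infty e^{-t}u^{(I)}_\varepsilon(t)\dd t$ and $e(v^{(I)}_\varepsilon)$ are bounded in $L^2(\varepsilon^{-1}X)$, and $(\rho-L_\cc)v^{(I)}_\varepsilon=f$ with the dilated coefficients. Moreover, by $\HH(U,T)$,
\[
\|v^{(1)}_\varepsilon-v^{(2)}_\varepsilon\|_{L^2(\varepsilon^{-1}U)}\le2c\int_{T/\varepsilon}^\infty te^{-t}\dd t\to0 .
\]
Extend $v^{(I)}_\varepsilon$ and $e(v^{(I)}_\varepsilon)$ by zero and take weak limits in $L^2(\R^3)$ along a subsequence. We obtain $v^{(I)}\in L^2(\R^3)$ with $e(v^{(I)})\in L^2(\R^3)$, hence $v^{(I)}\in H^1(\R^3)$, such that
\begin{equation}\label{limit}
\big(\rho^{(I)}_\infty-L_{\cc^{(I)}_\infty}\big)v^{(I)}=f\ \text{ in }\R^3,\qquad v^{(1)}=v^{(2)}\ \text{ in }\{s<0\}.
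\end{equation}

By Korn's inequality and the Lax--Milgram lemma, the operators in \eqref{limit} are isomorphisms from $H^1(\R^3)$ to $H^{-1}(\R^3)$. For $g\in C_c^\infty(n^\perp)$, the source $g(x')\delta(s)$ is a limit in $H^{-1}(\R^3)$ of sources in $C_c^\infty(\{s<0\})$. Thus the two solutions with this source also agree in $\{s<0\}$, and they have the same trace on $\{s=0\}$.

Take the Fourier transform of these solutions in $x'$. For almost every $\xi$, the function $\hat v^{(I)}(\xi,\cdot)\in H^1(\R)$ solves the homogeneous equation on each half-line, so on each it is a minimizer as in \eqref{impedance}. The weak form of the equation therefore reduces to
\begin{equation}\label{layer}
\hat v^{(I)}(\xi,0)=\big(Z^-(\xi,1)+Z^{(I)}(\xi,1)\big)^{-1}\hat g(\xi).
\end{equation}
Here $Z^{(I)}$ is the impedance of the half-space $\{s>0\}$, and $Z^-$ is the impedance of $\{s<0\}$, which does not depend on $I$. The left side does not depend on $I$ either. As $g$ is arbitrary and the impedances are continuous, $Z^{(1)}(\xi,1)=Z^{(2)}(\xi,1)$ for all $\xi\perp n$. Lemma \ref{algebra} finishes the proof.
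\end{proof}

\section{Interior determination}\label{inner}

We now show how the property $\HH$ is moved through a known subdomain, and how it is obtained from the boundary data.

\begin{prop}\label{interior-prop}
Let $U,U'\subset D\subset X$ be open sets. Suppose that the two media agree in $D$, and equal a homogeneous medium $(\rho_0,\cc_0)$ almost everywhere in $D\setminus U$. Suppose that each point of $U'$ is joined to a point of $U$ by a polygonal path in $D$ whose length in the norm $|\cdot|_{\rho_0,\cc_0}$ is less than $\delta$. Then $\HH(U,T)$ implies $\HH(U',T-2\delta)$.
\end{prop}

We use Holmgren's theorem in the following form \cite[Theorem 8.6.8]{H}. \emph{Let $Y_1\subset Y_2$ be open convex sets and let $p(\pr)$ be a scalar differential operator with constant coefficients. Assume that every characteristic hyperplane which meets $Y_2$ also meets $Y_1$. Then a distribution solution of $p(\pr)w=0$ in $Y_2$ which vanishes in $Y_1$ vanishes in $Y_2$.}

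\begin{lem}\label{ucp}
In the setting of Proposition \ref{interior-prop}, let $F\in C_c^\infty((0,\infty)\times X)$ and $T'\in\R$. If $w_F=0$ in $(-\infty,T')\times U$, then $w_F=0$ in $(-\infty,T'-\delta)\times U'$.
\end{lem}

\begin{proof}
Since the media agree in $D$, the function $w=w_F$ solves their common homogeneous equation there. For $t<T'$ it vanishes in $U$, so the values of the coefficients in $U$ are irrelevant, and $P_{\rho_0,\cc_0}w=0$ in $(-\infty,T')\times D$. Each component of $w$ is then annihilated by the scalar operator $\det P_{\rho_0,\cc_0}$. The characteristic hyperplanes of this operator are the level sets of the functions $t-\eta\cdot x$, $\eta\in\mathcal S$.

Let $[y,y']\subset D$ be a segment, and let $B$ be a small ball centered at $0$ with $[y,y']+B\subset D$. Suppose that $w=0$ in $Y_1=(-\infty,t_0)\times(y+B)$, where $t_0\le T'$. Put
\[
Y'=\big(-\infty,\,t_0-|y'-y|_{\rho_0,\cc_0}\big)\times(y'+B).
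\]
For $\eta\in\mathcal S$ the values of $t-\eta\cdot x$ on $Y_1$ fill a half-line. By \eqref{norm} this half-line contains the values on $Y'$, and hence those on the convex hull $Y_2$ of $Y_1\cup Y'$. Holmgren's theorem gives $w=0$ in $Y'$. Now repeat this along the segments of a path from $U$ to a given point of $U'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{interior-prop}]
Let $F\in C_c^\infty((0,\infty)\times U)$, $H\in C_c^\infty((0,\infty)\times U')$ and $T'=T-\delta$. In either medium, test the equation for $u_F(T'-t)$ with $u_H(t)$ and integrate by parts twice in time. This gives the reciprocity relation
\[
\iint F(T'-t,x)\cdot u_H(t,x)\dd x\dd t=\iint H(T'-t,x)\cdot u_F(t,x)\dd x\dd t .
\]
By $\HH(U,T)$ and Lemma \ref{ucp}, $w_F=0$ in $(-\infty,T')\times U'$. So the right side is the same for both media. Since $F$ is arbitrary, $w_H=0$ in $(-\infty,T')\times U$. A second use of Lemma \ref{ucp} gives $w_H=0$ in $(-\infty,T-2\delta)\times U'$.
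\end{proof}

\begin{lem}\label{start}
Assume \eqref{data}. Let $B$ be a ball centered on $\Sigma$ with $\overline B\cap\Gamma\subset\Sigma$. Put $X=\Omega\cup B$ and $U=B\setminus\overline\Omega$, and extend both media to $U$ by the same homogeneous medium. Take $V=H^1_0(X)$ if the DN maps agree, and $V=H^1(X)$ otherwise. Then $\HH(U,T)$ holds.
\end{lem}

\begin{proof}
Let $F\in C_c^\infty((0,\infty)\times U)$ and $u=u^{(1)}_F$. In $\Omega$, $u$ solves the homogeneous equation. In the DN case its trace on $\Gamma$ is supported in $\overline B\cap\Gamma$. In the ND case the same is true of its traction, because a function in $H^1(\Omega)$ with zero trace on $B\cap\Gamma$ extends by zero to an element of $H^1(X)$.

Let $v$ be the wave in $\Omega$ for the second medium with the same trace (DN case) or the same traction (ND case) on $\Gamma$ as $u$. By \eqref{data}, for $t<T$ the waves $u$ and $v$ have equal traces and equal tractions on $\Sigma$. In both cases it follows that, for $t<T$, the extension of $v-u$ by zero belongs to $V$, and
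\[
a^{(2)}_\Omega(v,\phi)=a^{(1)}_\Omega(u,\phi),\qquad\phi\in V .
\]
Hence the function equal to $v$ in $\Omega$ and to $u$ in $U$ solves \eqref{weak} for the second medium when $t<T$. By uniqueness it is $u^{(2)}_F$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{unknown}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $p_i\in\Sigma_i$ for $i\le k$, and $\delta_i>d_i(p_i,p_{i+1})$ for $i<k$, so that all the numbers $t_i=T-2\sum_{j<i}\delta_j$ are positive. Let $B_i$ be the ball of radius $r$ about $p_i$, and put $U_i=B_i\cap D_{i-1}$. Take $r$ so small that $\overline B_1\cap\Gamma\subset\Sigma$, that $B_i\subset\Omega$ for $i\geq2$, and that the graph description of $\Sigma_i$ is valid in $B_i$. By the continuity of $d_i$ we may also assume that each point of $U_{i+1}$ is joined to $U_i$ by a polygonal path in $B_i\cup D_i$ of length less than $\delta_i$. Extend the media to $X=\Omega\cup B_1$ as in Lemma \ref{start}.

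By that lemma, the following statement is true for $i=1$: the media agree on $U_i$, and $\HH(U_i,t_i)$ holds. If it is true for some $i\le k$, then Proposition \ref{boundary-prop} shows that the media agree on $B_i\cap D_i$, and so on $D_i$. If $i<k$, Proposition \ref{interior-prop} with $D=B_i\cup D_i$, $U=U_i$ and $U'=U_{i+1}\subset D_i$ then gives the statement for $i+1$. The theorem follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unknown}]
As in \cite{CHN}, we use the triangulation theorem \cite[Proposition 8.2.5]{KS}. It provides a locally finite triangulation of $\R^3$ whose open simplices are analytic submanifolds, and in which each $D^{(I)}_\alpha\cap\mathcal R$ is a union of open simplices. Call an open $3$-simplex a \emph{cell} if it meets $\mathcal R$. The cells are finite in number and cover $\mathcal R$ up to a null set. For each $I$, a cell meets some $D^{(I)}_\alpha\cap\mathcal R$ and so is contained in it. Thus the cells lie in $\mathcal R$, and both media are homogeneous on each of them. Removing the simplices of dimension at most one does not disconnect $\mathcal R$. Hence any two cells are linked by a sequence of cells in which neighbors share a face.

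The set $\Sigma\subset\pr\mathcal R$ meets no open $3$-simplex, since such a simplex would be a cell. Having positive area, $\Sigma$ contains a point of an open $2$-simplex. Near this point $\Gamma$ is contained in the $2$-simplex, and so coincides with it by invariance of domain. The $3$-simplex on the side of $\Omega$ meets $\mathcal R$, so it is a cell. It follows that every cell is the last member of a chain. Choose one chain for each cell, take $T$ greater than twice the largest of their travel times, and apply Theorem \ref{main}.
\end{proof}

\end{document}
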